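\documentclass[11pt]{amsart}
\usepackage[left=3.3cm,top=2.7cm,right=3.3cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}

\title{Many cliques with few faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirsch and Radcliffe conjectured that, given the number of edges and a bound $r$ on the maximum degree, the number of copies of $K_t$ is largest in a disjoint union of $K_{r+1}$'s and one colex graph. They proved this for $t=3$ and $r\le 8$, and Chakraborti and Chen proved it in full.

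We extend the theorem to every uniformity. Among $s$-uniform hypergraphs with $m$ edges in which each vertex has at most $r$ neighbors, the number of $t$-cliques is maximized by as many complete hypergraphs on $r+1$ vertices as possible together with one colex hypergraph. This holds for all $m$ and all $2\le s<t\le r+1$, and every extremal hypergraph has these complete components. As a consequence, the bound on the number of edges in the theorem of Chakraborti and Chen can be replaced by the corresponding bound on the number of $K_s$'s, for any $2\le s<t$. We also characterize the face numbers, in positive dimensions, of simplicial complexes of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

How many large cliques can be built from a limited supply of small ones? When there is no other constraint, the Kruskal--Katona theorem gives the answer. An \emph{$s$-graph} $H$ is a finite family of $s$-sets, called edges. A \emph{$t$-clique} of $H$ is a $t$-set all of whose $s$-subsets are edges. We write $\K_t(H)$ for the family of $t$-cliques and $k_t(H)$ for its size. The \emph{shadow} $\partial H$ consists of the $(s-1)$-sets contained in an edge. The \emph{colex $s$-graph} $\cC_s(m)$ consists of the first $m$ $s$-sets of positive integers in the order in which $A<B$ when $\max(A\triangle B)\in B$.

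\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{thm:KK}
If $H$ is an $s$-graph with $m$ edges and $t>s$, then $|\partial H|\ge|\partial\cC_s(m)|$ and $k_t(H)\le k_t(\cC_s(m))$. Moreover, $\K_t(\cC_s(m))$ is a colex $t$-graph.
\end{thm}

A degree bound rules out one large clique, and one expects many disjoint cliques to take its place. For graphs with a given number of vertices, Cutler and Radcliffe \cite{CR} confirmed this for the total number of cliques. Gan, Loh, and Sudakov \cite{GLS} conjectured it for each clique size $t\ge3$ and reduced their conjecture to $t=3$. Chase settled that case, and Chao and Dong \cite{CD} later gave a proof for all $t$ at once.

\begin{thm}[Chase \cite{Ch}]\label{thm:Chase}
Let $t\ge3$ and $0\le c\le r$. If $G$ has $a(r+1)+c$ vertices and $\Delta(G)\le r$, then $k_t(G)\le k_t(aK_{r+1}\cup K_c)$.
\end{thm}

Kirsch and Radcliffe \cite{KR19} asked the same question for graphs with a given number of edges. They conjectured the inequality below and proved it for $t=3$ and $r\le8$. They then proved its analogue for the total number of cliques \cite{KR21}. The full conjecture is now a theorem.

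\begin{thm}[Chakraborti and Chen \cite{CC}]\label{thm:CC}
Let $3\le t\le r+1$ and $0\le b<\binom{r+1}2$. If $G$ has $a\binom{r+1}2+b$ edges and $\Delta(G)\le r$, then
\[
k_t(G)\le k_t(aK_{r+1}\cup\cC_2(b)).
\]
If equality holds, then $G$ contains $aK_{r+1}$.
\end{thm}

\subsection{The higher-dimensional analogue of Theorem~\ref{thm:CC}}

Theorem~\ref{thm:CC} is a bounded-degree form of Theorem~\ref{thm:KK} for $s=2$ only. It does not say, for example, how many $K_4$'s a graph of maximum degree $r$ can have if its number of triangles is given. Kirsch and Radcliffe raised questions of this kind in \cite[Questions 2 and 3]{KR23}. The following is a special case of their results.

\begin{thm}[Kirsch and Radcliffe \cite{KR23}]\label{thm:linear}
Let $2\le s<t\le r+1$. If $H$ is an $s$-graph with $m$ edges and every vertex lies in at most $\binom r{s-1}$ edges, then $k_t(H)\le m\binom{r+1}t/\binom{r+1}s$.
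\end{thm}

This bound is attained when $\binom{r+1}s$ divides $m$, so it is asymptotically sharp. Kirsch and Nir \cite{KN} have related asymptotic results for graphs with a given number of $K_s$'s. To our knowledge, no exact result covering all $m$ and $r$ has been proved for any $s\ge3$. We prove one for the following class.

\begin{definition}
The \emph{skeleton} of an $s$-graph is the graph in which two vertices are adjacent if some edge contains both. Let $\cH_s(m,r)$ be the class of $s$-graphs with $m$ edges whose skeleton has maximum degree at most $r$.
\end{definition}

For $s=2$ this is the class in Theorem~\ref{thm:CC}. For $s\ge3$ the condition is more restrictive than the one in Theorem~\ref{thm:linear}. It is satisfied by $\K_s(G)$ for every graph $G$ with $\Delta(G)\le r$.

\subsection{Results and Notation}

We write $K^{(s)}_n$ for the complete $s$-graph on $n$ vertices. Unions of graphs and hypergraphs are vertex-disjoint. For $m=a\binom{r+1}s+b$ with $0\le b<\binom{r+1}s$, put
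\[
\cE_s(m,r)=aK^{(s)}_{r+1}\cup\cC_s(b),\qquad
g_{s,t}(m,r)=k_t(\cE_s(m,r))=a\binom{r+1}t+k_t(\cC_s(b)).
\]

\begin{main}
Let $2\le s<t\le r+1$, and let $m=a\binom{r+1}s+b$ with $0\le b<\binom{r+1}s$. Every $H\in\cH_s(m,r)$ satisfies
\[
k_t(H)\le k_t\bigl(aK^{(s)}_{r+1}\cup\cC_s(b)\bigr).
\]
Equality holds if and only if $H=aK^{(s)}_{r+1}\cup H'$ with $k_t(H')=k_t(\cC_s(b))$.
\end{main}

The new cases are those with $s\ge3$. They give the following strengthening of the inequality in Theorem~\ref{thm:CC}.

\begin{cor}\label{cor:graphs}
Let $2\le s<t\le r+1$ and let $G$ be a graph with $\Delta(G)\le r$. Then $k_t(G)\le g_{s,t}(k_s(G),r)$. In particular, if $F=aK_{r+1}\cup\cC_2(b)$ with $0\le b<\binom{r+1}2$, then
\[
k_s(G)\le k_s(F)\quad\Longrightarrow\quad k_t(G)\le k_t(F).
\]
\end{cor}

Here $G$ may have any number of vertices and edges. For instance, a graph of maximum degree $9$ with $176$ triangles has at most $280$ copies of $K_4$, and $K_{10}\cup K_8$ attains this. Theorems~\ref{thm:KK} and~\ref{thm:linear} give $340$ and $308$. The case $s=3$ also shows that the bound for triangles forces the bound for every larger clique, an implication that was sought in \cite{KR19} and bypassed in \cite{CC}.

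Like Theorem~\ref{thm:KK}, the Main Theorem yields a characterization of face numbers.

\begin{cor}\label{cor:faces}
Let $m_2,\dots,m_{r+1}$ be nonnegative integers. There is a simplicial complex whose graph has maximum degree at most $r$, and which has exactly $m_s$ faces of cardinality $s$ for each $2\le s\le r+1$, if and only if $m_{s+1}\le g_{s,s+1}(m_s,r)$ for all $2\le s\le r$.
\end{cor}

The outline of the proof comes from Chakraborti and Chen: a minimal counterexample is connected, has many vertices, and has large minimum degree, so convexity bounds its number of cliques. This bound is slightly too weak. For graphs they make up the difference by counting induced paths on three vertices. We instead obtain a second minimum degree condition, for pairs of vertices. It forces every neighborhood to miss many edges, which improves the convexity bound by the amount required.

Section~\ref{sec:colex} collects facts about colex hypergraphs, and Section~\ref{sec:minimal} uses them to describe a minimal counterexample. Section~\ref{sec:nbhd} concerns the edges missing from its neighborhoods. Section~\ref{sec:opt} carries out the convexity argument, and Section~\ref{sec:main} completes the proofs.

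\section{Colex Hypergraphs and Disjoint Unions}\label{sec:colex}

For $i\ge1$ let $\kappa_i(x)=k_{i+1}(\cC_i(x))$, so that $\kappa_1(x)=\binom x2$. For $i\ge2$ the definition of the colex order gives
\begin{equation}\label{eq:rec}
\kappa_i\Bigl(\binom ni+x\Bigr)=\binom n{i+1}+\kappa_{i-1}(x)\qquad\text{for }0\le x\le\binom n{i-1}.
\end{equation}
Our first lemma is familiar from inductive proofs of Theorem~\ref{thm:KK}.

\begin{lemma}\label{lem:absorb}
If $i\ge2$ and $f\le\min\{x,\kappa_{i-1}(h)\}$, then $\kappa_i(x)+f\le\kappa_i(x+h)$.
\end{lemma}

\begin{proof}
Add to $\cC_i(x)$ a new vertex $v$ and the edges $A\cup\{v\}$ for $A\in\cC_{i-1}(h)$. An $i$-set forms a clique with $v$ exactly when it lies in both $\cC_i(x)$ and $\K_i(\cC_{i-1}(h))$. Both families are initial segments of the colex order, so there are $\min\{x,\kappa_{i-1}(h)\}$ such sets. Now apply Theorem~\ref{thm:KK}.
\end{proof}

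The next lemma deals with disconnected hypergraphs. It is a form of the well-known subadditivity of the shadow function; for graphs, compare \cite{KR19,CC}.

\begin{lemma}\label{lem:super}
Let $2\le s\le r$, and put $M=\binom{r+1}s$ and $g(m)=g_{s,s+1}(m,r)$. Then $g(m_1)+g(m_2)\le g(m_1+m_2)$. The inequality is strict if $m_1,m_2<M\le m_1+m_2$.
\end{lemma}

\begin{proof}
Since $g(m+M)=g(m)+g(M)$, we may assume $m_1,m_2<M$. If $m_1+m_2<M$, apply Theorem~\ref{thm:KK} to $\cC_s(m_1)\cup\cC_s(m_2)$.

Otherwise put $y_i=M-m_i\ge1$, and let $\sigma(y)$ be the least size of the shadow of a family of $y$ sets of size $r+1-s$. Consider an $s$-graph on $r+1$ vertices. The complements of the $(s+1)$-sets that are not cliques form the shadow of the complements of the non-edges. So Theorem~\ref{thm:KK} gives
\[
\kappa_s(M-y)=\binom{r+1}{s+1}-\sigma(y)\qquad\text{for }0\le y\le M,
\]
and it remains to show that $\sigma(y_1+y_2)<\sigma(y_1)+\sigma(y_2)$. Take optimal families of sizes $y_1$ and $y_2$ whose ground sets intersect in an $(r-s)$-set belonging to both shadows. Together they have $y_1+y_2$ members and a shadow of size $\sigma(y_1)+\sigma(y_2)-1$.
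\end{proof}

We also need to know how far a colex hypergraph falls short of the double counting bound.

\begin{definition}
For $n\ge i\ge1$ and $0\le x\le\binom ni$, let $\phi_{n,i}(x)=(n-i)x-(i+1)\kappa_i(x)$.
\end{definition}

For $n>i\ge2$ and $0\le x\le\binom{n-1}{i-1}$, equation \eqref{eq:rec} gives
\begin{equation}\label{eq:phirec}
\phi_{n,i}\Bigl(\binom{n-1}i+x\Bigr)=\binom{n-1}i-\kappa_{i-1}(x)+\phi_{n-1,i-1}(x).
\end{equation}

\begin{lemma}\label{lem:phi}
We have $0\le\phi_{n,i}(x)\le\binom{n+1}{i+1}$.
\end{lemma}

\begin{proof}
Each edge of $\cC_i(x)$ lies in at most $n-i$ cliques of size $i+1$, which gives the lower bound. For the upper bound we induct on $n$. We have $\phi_{i,i}=0$ and $\phi_{n,1}(x)=x(n-x)$, so assume $n>i\ge2$. If $x\le\binom{n-1}i$, then $\phi_{n,i}(x)=x+\phi_{n-1,i}(x)\le\binom ni+\binom n{i+1}$. Otherwise \eqref{eq:phirec} gives $\phi_{n,i}(x)\le\binom{n-1}i+\binom ni\le\binom n{i+1}+\binom ni$.
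\end{proof}

\section{Minimal Counterexamples}\label{sec:minimal}

In Sections~\ref{sec:minimal}--\ref{sec:opt} we fix $3\le s\le r$ and write
\[
q=s-1,\qquad R=r+1,\qquad g(m)=g_{s,s+1}(m,r).
\]
A \emph{clique} of an $s$-graph will mean an $(s+1)$-clique. Degrees $d(v)$ and closed neighborhoods $N[v]$ refer to the skeleton. Let $h_v$ and $f_v$ be the numbers of edges and of cliques containing $v$, and define $h_{uv}$ and $f_{uv}$ in the same way for pairs. Applying Theorem~\ref{thm:KK} to the links of $v$ and of $uv$ gives
\begin{equation}\label{eq:links}
f_v\le\kappa_q(h_v),\qquad f_{uv}\le\kappa_{q-1}(h_{uv}).
\end{equation}
The Main Theorem will follow from the next statement.

\begin{thm}\label{thm:free}
If $m\ge\binom Rs$ and $H\in\cH_s(m,r)$ contains no $K^{(s)}_R$, then $k_{s+1}(H)<g(m)$.
\end{thm}

We first need a strict form of Theorem~\ref{thm:Chase}. The argument is that of Chao and Dong \cite{CD}, and we repeat it to keep track of equality.

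\begin{lemma}\label{lem:vertices}
Let $a\ge1$ and $0\le c\le r$. If $H\in\cH_s(m,r)$ has at most $aR+c$ vertices and contains no $K_R^{(s)}$, then $k_{s+1}(H)<a\binom R{s+1}+\binom c{s+1}$.
\end{lemma}

\begin{proof}
Let $G$ be the skeleton and let $U$ be a set of $s+2$ vertices. Call $u\in U$ \emph{attached} if $U\setminus\{u\}$ is complete in $G$ and contains a neighbor of $u$. We claim that $G[U]$ has at least as many dominating vertices as attached ones. This is clear if $G[U]$ is complete. If it has one non-edge, the two numbers are $s$ and $2$. If it has more, at most one vertex is attached, and a neighbor of that vertex is dominating.

Summing over $U$, we find a vertex $v$ such that at most $\binom{d(v)}{s+1}$ copies of $K_{s+1}$ in $G$ meet $N[v]$ and avoid $v$. So the number of cliques of $H$ meeting $N[v]$ is at most
\[
f_v+\binom{d(v)}{s+1}\le\binom{|N[v]|}{s+1}.
\]
This inequality is strict when $|N[v]|=R$, since $f_v=\binom rs$ would give a $K^{(s)}_R$. Deleting $N[v]$ and repeating, we partition the vertices into parts of sizes $n_i\le R$ with $k_{s+1}(H)\le\sum_i\binom{n_i}{s+1}$, strictly if some $n_i=R$.

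Add parts of size $1$ until the total size is $aR+c$. While two nonempty parts have size less than $R$, move an element from the smaller to the larger. This never decreases $\sum_i\binom{n_i}{s+1}$, and the final value is $a\binom R{s+1}+\binom c{s+1}$. If no part had size $R$ at the start, then some move creates one, and that move gains at least $\binom rs-\binom{r-1}s>0$.
\end{proof}

From now until the end of Section~\ref{sec:opt}, let $H$ be a counterexample to Theorem~\ref{thm:free} with $m$ minimal and with no isolated vertices. Let $G$ be its skeleton and $n$ its number of vertices. Write $m=a\binom Rs+b$ with $a\ge1$ and $0\le b<\binom Rs$.

We have $b\ge1$. Indeed, each edge lies in at most $R-s$ cliques. If $b=0$, then $k_{s+1}(H)\ge g(m)$ forces each edge to lie in exactly $R-s$. Fix a vertex $v$. Then $|N[v]|=R$, and $A\cup\{x\}$ is a clique for every edge $A\ni v$ and every $x\in N[v]\setminus A$. Exchanging one vertex at a time shows that $N[v]$ spans a $K_R^{(s)}$, a contradiction.

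We may therefore define integers $c$, $b'$, and $p$ by
\[
b=\binom cs+b',\qquad 0\le b'<\binom cq,\qquad \binom{p-1}q\le b'<\binom pq .
\]
They satisfy $s\le c\le r$ and $2\le q\le p\le c$. By \eqref{eq:rec},
\begin{equation}\label{eq:g}
g(m)=a\binom R{s+1}+\binom c{s+1}+\kappa_q(b').
\end{equation}

\begin{lemma}\label{lem:min}
The following hold.
\begin{enumerate}[\upshape(a)]
\item $G$ is connected and $n\ge aR+c+1$.
\item Every vertex $v$ has $h_v+f_v>b$.
\item Every edge $uv$ of $G$ has $|N[u]\cap N[v]|\ge p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality and Theorem~\ref{thm:KK}, a subhypergraph of $H$ with $m'<m$ edges has at most $g(m')$ cliques, and has fewer if $m'\ge\binom Rs$.

(a) If $H$ splits into vertex-disjoint parts with $m_1,m_2\ge1$ edges, then $k_{s+1}(H)\le g(m_1)+g(m_2)\le g(m)$ by Lemma~\ref{lem:super}. The first inequality is strict if some $m_i\ge\binom Rs$, and the second is strict otherwise. So $G$ is connected. The bound on $n$ follows from Lemma~\ref{lem:vertices} and \eqref{eq:g}.

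(b) Suppose $h_v+f_v\le b$, and delete the edges containing $v$. At least $a\binom Rs$ edges remain. By \eqref{eq:links} and Lemma~\ref{lem:absorb},
\[
k_{s+1}(H)<a\binom R{s+1}+\kappa_s(b-h_v)+f_v\le g(m),
\]
a contradiction.

(c) Suppose $h_{uv}+f_{uv}\le b'$, and delete the edges containing both $u$ and $v$. This destroys exactly $f_{uv}$ cliques. Since $q\ge2$, we can apply Lemma~\ref{lem:absorb} with $i=q$ to get the contradiction
\[
k_{s+1}(H)<a\binom R{s+1}+\binom c{s+1}+\kappa_q(b'-h_{uv})+f_{uv}\le g(m).
\]
Hence, with $x=|N[u]\cap N[v]|$,
\[
b'<h_{uv}+f_{uv}\le\binom{x-2}{q-1}+\binom{x-2}q=\binom{x-1}q,
\]
and so $x-1\ge p$.
\end{proof}

\section{Missing Edges in Neighborhoods}\label{sec:nbhd}

We now show that no closed neighborhood in $G$ is close to a $K_R$.

\begin{definition}
Let $e_v$ be the number of edges of $G[N[v]]$, and let $\rho_v=\binom R2-e_v$.
\end{definition}

The edges of $H$ containing $v$, and the sets $T\setminus\{v\}$ for cliques $T\ni v$, are distinct copies of $K_s$ in $G[N[v]]$. So by Theorem~\ref{thm:KK}, for integers $0\le x\le y$,
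\begin{equation}\label{eq:ev}
e_v\le\binom y2+x\quad\Longrightarrow\quad h_v+f_v\le\binom ys+\binom xq.
\end{equation}

\begin{lemma}\label{lem:rho}
Every vertex $v$ has $e_v\ge\binom c2+p$ and $\rho_v\ge p/2$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:min}(b) and \eqref{eq:ev} with $y=c$ and $x=p-1$. Since $G$ is connected and $n>R$, some edge leaves $N[v]$. Its ends have at least $p-1$ common neighbors, and each of them gives another edge leaving $N[v]$. Summing degrees over $N[v]$ gives $2e_v+p\le Rr$.
\end{proof}

A stronger bound comes from walking away from $v$. Neighborhoods of adjacent vertices have a large intersection, so along the way we meet a neighborhood that overlaps $N[v]$ only in part. The vertices of the overlap have too few edges to fill both neighborhoods.

\begin{lemma}\label{lem:walk}
For every vertex $v$ there are a vertex $w$ and an integer $i$ such that
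\[
\frac{p+1}2\le i\le R-\frac{p+1}2\qquad\text{and}\qquad \rho_v+\rho_w\ge i(R-i).
\]
If equality holds in the last inequality, then $|N[w]|=R$.
\end{lemma}

\begin{proof}
Put $i_w=|N[v]\cap N[w]|$. Then $\sum_w i_w=\sum_{x\in N[v]}|N[x]|\le R^2$. Since $n\ge R+p+1$ and $p+1\le R$, some vertex has
\[
i_w\le\frac{R^2}{R+p+1}\le R-\frac{p+1}2 .
\]
Among the vertices with $i_w\le R-(p+1)/2$, choose $w$ nearest to $v$. If $w=v$, then $i_w\ge p+1$ by Lemma~\ref{lem:min}(c). Otherwise $w$ has a neighbor $u$ with $i_u>R-(p+1)/2$, and
\[
i_w\ge|N[u]\cap N[w]|-|N[u]\setminus N[v]|>(p+1)-\frac{p+1}2 .
\]
Thus $i=i_w$ lies in the required range.

Let $I=N[v]\cap N[w]$. Edges meeting $I$ contribute at most $\sum_{x\in I}d(x)\le ir$ to $e_v+e_w$. Each of $N[v]\setminus I$ and $N[w]\setminus I$ spans at most $\binom{R-i}2$ edges. Hence
\[
e_v+e_w\le ir+2\binom{R-i}2=2\binom R2-i(R-i).
\]
Since $p\ge2$ we have $R-i\ge2$, so equality requires $|N[w]\setminus I|=R-i$.
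\end{proof}

We will use Lemma~\ref{lem:walk} through two bounds on $p$.

\begin{cor}\label{cor:p}
Let $j=r-c$.
\begin{enumerate}[\upshape(a)]
\item We have $p-1\le2j(j+1)$. In particular $j\ge1$.
\item If $c<y<r$ and some vertex $v$ has $e_v\ge\binom y2+c+1$, then $p-1\le3j(r-y)$.
\end{enumerate}
\end{cor}

\begin{proof}
Note that $R=c+j+1\ge p+j+1$. By Lemma~\ref{lem:rho}, every vertex $w$ has
\begin{equation}\label{eq:rhomax}
\rho_w\le\binom R2-\binom c2-p=(j+1)R-\binom{j+2}2-p.
\end{equation}

(a) Let $\alpha=j^2+j+2$, and suppose that $p\ge2j(j+1)+2=2\alpha-2$. Apply Lemma~\ref{lem:walk} to any vertex. As $i$ is an integer, $\alpha\le i\le R-\alpha$. So \eqref{eq:rhomax} gives
\[
\alpha(R-\alpha)\le2(j+1)R-(j+1)(j+2)-4\alpha+4,
\]
which simplifies to $(j^2-j)R\le j^4+2j^3-3j-2$. Substituting $R\ge2j^2+3j+3$ gives $j^4-j^3+2\le0$, which is false for every integer $j\ge0$. Finally, $j\ge1$ because $p\ge2$.

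(b) Let $\ell=r-y$, so that $1\le\ell<j$. Put $X=j\ell$ and $\alpha=\frac32(X+1)$, and suppose that $p\ge3X+2$. Then $\alpha\le(p+1)/2$ and $R\ge3X+j+3$. The hypothesis on $v$ says that $\rho_v\le\ell R-\binom{\ell+2}2+j$, and Lemma~\ref{lem:walk} gives $\alpha(R-\alpha)\le\rho_v+\rho_w$. With \eqref{eq:rhomax} we obtain
\begin{equation}\label{eq:X}
(\alpha-j-\ell-1)R\le\alpha^2-\binom{j+1}2-\binom{\ell+2}2-3X-3.
\end{equation}

If $\ell\ge2$, then $j\ge3$ and $j+\ell\le X/2+2$. So \eqref{eq:X} implies
\[
(X-\tfrac32)(3X+6)\le\tfrac94(X+1)^2-3X-15,
\]
that is, $X^2+5\le0$, which is impossible.

If $\ell=1$, then $X=j$ and $R\ge4j+3$. So \eqref{eq:X} implies
\[
\tfrac12(j-1)(4j+3)\le\tfrac74j^2+j-\tfrac{15}4,
\]
that is, $(j-3)^2\le0$. Hence $j=3$ and every inequality used is an equality. In particular $R=15$, $p=c=11$, and $e_w=\binom{11}2+11=66$. The last part of Lemma~\ref{lem:walk} gives $|N[w]|=15$. But $G[N[w]]$ has minimum degree at least $11$ by Lemma~\ref{lem:min}(c), so it has more than $66$ edges.
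\end{proof}

\section{Degree Optimization}\label{sec:opt}

To bound $\sum_v f_v=(s+1)k_{s+1}(H)$ we place a line above all the points $(h_v,f_v)$. Let $\Lambda$ be the polygonal path through the points
\[
Q_i=\Bigl(\binom iq,\binom is\Bigr),\qquad q-1\le i\le r.
\]
It starts at the origin. The segment $Q_{i-1}Q_i$ has horizontal length $\omega_i=\binom{i-1}{q-1}$ and slope $(i-q)/q$, so $\Lambda$ is the graph of a nondecreasing convex function. The lower bound in Lemma~\ref{lem:phi} says that
\begin{equation}\label{eq:slope}
\kappa_{q-1}(x)\le\frac{i-q}q\,x\qquad\text{for }0\le x\le\omega_i .
\end{equation}
By \eqref{eq:rec}, \eqref{eq:links}, and \eqref{eq:slope}, every point $(h_v,f_v)$ lies on or below $\Lambda$.

Put $\theta=b'/\binom cq\in[0,1)$ and
\[
(h_*,f_*)=(1-\theta)Q_{c-1}+\theta Q_c .
\]
This point lies on $\Lambda$ and has $h_*+f_*=b$. By Lemma~\ref{lem:min}(b), $h_v>h_*$ for all $v$. So we can make the following definition.

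\begin{definition}
Let $J$ be the least real number with $J\ge c$ such that the function
\[
L(h)=f_*+\lambda(h-h_*),\qquad\lambda=\frac{J-q}q,
\]
satisfies $f_v\le L(h_v)$ for all $v$. Let $z_i=\binom is-L\bigl(\binom iq\bigr)$ be the height of $Q_i$ above this line.
\end{definition}

These heights satisfy
\begin{equation}\label{eq:z}
z_c=(1-\theta)\,\omega_c\,\frac{c-J}q,\qquad z_i-z_{i-1}=\omega_i\,\frac{i-J}q .
\end{equation}
A vertex of a $K^{(s)}_R$ would give the point $Q_r$, so $z_r$ measures what $H$ loses by having no such subhypergraph. We will bound $z_r$ from below and from above, and then show that the two bounds conflict. Let $c^*=c+4$ if $s=3$, and $c^*=c+5$ if $s\ge4$.

\begin{lemma}\label{lem:lower}
We have $\displaystyle Rz_r\ge\frac{(p-1)c^*}{6q}\binom c{q-1}$.
\end{lemma}

\begin{proof}
Let $j=r-c$. By Corollary~\ref{cor:p}(a), $R\ge c+2\ge\frac23c^*$. Note that $\binom c{q-1}=\omega_{c+1}$ and that $\omega_i$ increases with $i$.

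\medskip\noindent\textbf{Case 1:} $J=c$.

By \eqref{eq:z} and Corollary~\ref{cor:p}(a),
\[
z_r=\frac1q\sum_{i=c+1}^r\omega_i(i-c)\ge\frac{j(j+1)}{2q}\,\omega_{c+1}\ge\frac{p-1}{4q}\,\omega_{c+1},
\]
and the lemma follows.

\medskip\noindent\textbf{Case 2:} $J>c$.

Now $z_c<0$, and by the minimality of $J$ some vertex $v$ has $f_v=L(h_v)$. Since $(h_v,f_v)$ is on or below $\Lambda$ and $h_v>h_*$, there is a least $y$ with $c<y\le r$ and $z_y\ge0$, and moreover $h_v>\binom{y-1}q$. Write
\[
h_v=\binom{y-1}q+h',\qquad f_v=\binom{y-1}s+f'.
\]
Then $h'>0$ and $f'-\lambda h'=-z_{y-1}>0$.

Suppose that $e_v\le\binom y2+x$ for some integer $x$ with $c\le x\le y$. We claim that $f'\le\frac{x-q}qh'$. If $h'\le\omega_x$, then $f'\le\kappa_{q-1}(h')$ by \eqref{eq:rec} and \eqref{eq:links}, and \eqref{eq:slope} applies. If $h'>\omega_x$, then \eqref{eq:ev} gives $h'+f'\le\binom xq$, so $f'<\binom{x-1}q=\frac{x-q}q\omega_x$. This proves the claim, and hence
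\begin{equation}\label{eq:arc}
0<-z_{y-1}\le\frac{x-J}q\,h' .
\end{equation}
This is impossible for $x=c$. We conclude that $e_v\ge\binom y2+c+1$.

\medskip\noindent\textbf{Subcase 2.1:} $y=r$.

Here $h'\le\omega_r$, and we may take $x=e_v-\binom r2=r-\rho_v$ in \eqref{eq:arc}. By \eqref{eq:z} and Lemma~\ref{lem:rho},
\[
z_r\ge\omega_r\,\frac{r-J}q-\omega_r\,\frac{x-J}q=\frac{\rho_v}q\,\omega_r\ge\frac p{2q}\,\omega_{c+1},
\]
which is more than we need.

\medskip\noindent\textbf{Subcase 2.2:} $y<r$.

We have $\sum_{i=c+1}^y\omega_i(i-J)=q(z_y-z_c)>0$. So for every $i'>y$,
\[
i'-J\ge\frac{\sum_{i=c+1}^y\omega_i(i'-i)}{\sum_{i=c+1}^y\omega_i}\ge\frac{\omega_{c+1}}{\omega_y}\Bigl(i'-\frac{c+1+y}2\Bigr).
\]
Since $z_y\ge0$, it follows that
\[
z_r\ge\frac1q\sum_{i'=y+1}^r\omega_{i'}(i'-J)\ge\frac{\omega_{y+1}}{\omega_y}\cdot\frac{j(r-y)}{2q}\,\omega_{c+1}.
\]
Corollary~\ref{cor:p}(b) gives $j(r-y)\ge(p-1)/3$. Also
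\[
R\,\frac{\omega_{y+1}}{\omega_y}\ge\frac{(y+2)y}{y-q+1}\ge y+q+1\ge c+q+2\ge c^*,
\]
and the lemma follows.
\end{proof}

The upper bound is in terms of
\[
E=(s+1)\,\phi_{c,q}(b')-\frac{c-q}q\Bigl(\binom cq-b'\Bigr).
\]

\begin{lemma}\label{lem:upper}
We have $sRz_r\le E$.
\end{lemma}

\begin{proof}
The line through $Q_{c-1}$ and $Q_c$ passes on or below the origin, by convexity. The line $L$ meets it at $(h_*,f_*)$ and is at least as steep, so $L(0)\le0$. By Lemma~\ref{lem:min}(a),
\[
(s+1)g(m)\le\sum_vf_v\le\sum_vL(h_v)=\lambda sm+nL(0)\le\lambda sm+(aR+c+1)L(0).
\]
From $b=(1-\theta)\binom cs+\theta\binom{c+1}s$ we get $sm=aR\binom rq+(c+1)h_*-(1-\theta)\binom{c-1}q$. Therefore
\[
(s+1)g(m)\le aR\Bigl(\binom rs-z_r\Bigr)+(c+1)f_*-\lambda(1-\theta)\binom{c-1}q .
\]
In this inequality,
\[
(c+1)f_*=(s+1)\Bigl(\binom c{s+1}+\theta\binom cs\Bigr)+(1-\theta)\binom{c-1}s,
\]
and $\lambda\ge(c-q)/q$ gives $\lambda\binom{c-1}q-\binom{c-1}s\ge\frac1q\binom cs$. Substituting \eqref{eq:g}, we obtain
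\[
aRz_r\le(s+1)\Bigl(\theta\binom cs-\kappa_q(b')\Bigr)-\frac{1-\theta}q\binom cs=\frac Es,
\]
where the last step uses $s\binom cs=(c-q)\binom cq$. Finally $a\ge1$, and $z_r>0$ by Lemma~\ref{lem:lower}.
\end{proof}

What remains is a numerical inequality, which involves neither $H$ nor $r$.

\begin{lemma}\label{lem:E}
We have $\displaystyle E<\frac{s(p-1)c^*}{6q}\binom c{q-1}$.
\end{lemma}

\begin{proof}
We treat $s=3$ separately.

\medskip\noindent\textbf{Case 1:} $s=3$.

Put $d=p-1\ge1$ and $u=c-p\ge0$, and write $b'=\binom d2+x$ with $0\le x<d$. Then $\kappa_2(b')=\binom d3+\binom x2$ and
\[
4E=18(c-2)b'-48\kappa_2(b')-c(c-1)(c-2).
\]
We must show that $W=dc(c+4)-4E$ is positive. Substituting $c=d+u+1$ gives
\[
W=u^3+d(d-2u)^2+15du+11d-u+24x^2-6(3d+3u+1)x.
\]
The last two terms sum to at least $-\frac38(3d+3u+1)^2$. With $\delta=d-2u$, this yields
\begin{equation}\label{eq:W}
W\ge u^3-\tfrac38u^2-\tfrac{13}4u+\tfrac{35}4d-\tfrac38+\bigl(d\delta^2-\tfrac{21}4u\delta-\tfrac{27}8\delta^2\bigr).
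\end{equation}
If $\delta<0$, then $u>|\delta|/2$, so the expression in parentheses is at least $(1+\frac{21}8-\frac{27}8)\delta^2\ge0$. Hence $W\ge u^3-\frac38u^2-\frac{13}4u+8>0$. If $\delta\ge0$, substitute $d=2u+\delta$. The right side of \eqref{eq:W} becomes
\[
u\bigl(u^2-\tfrac38u+2\delta^2-\tfrac{21}4\delta+\tfrac{57}4\bigr)+\delta\bigl(\delta^2-\tfrac{27}8\delta+\tfrac{35}4\bigr)-\tfrac38 .
\]
Both expressions in parentheses exceed $5$, and $u+\delta\ge1$, so again $W>0$.

\medskip\noindent\textbf{Case 2:} $s\ge4$.

If $b'=0$ then $E<0$. So assume $b'\ge1$, which gives $p\ge q+1\ge4$. By \eqref{eq:phirec} and Lemma~\ref{lem:phi},
\[
\phi_{c,q}(b')=(c-p)b'+\phi_{p,q}(b')\le(c-p)\binom pq+\binom{p-1}q+\binom pq=\Bigl(c-p+2-\frac qp\Bigr)\binom pq .
\]
We also have
\[
\frac{c-q}q\Bigl(\binom cq-b'\Bigr)\ge(c-p)\binom pq .
\]
This is clear if $c=p$. If $c>p$, it follows from $\binom cq-\binom pq\ge(c-p)\binom p{q-1}$ and $c-q\ge p-q+1$. Since $s+1\le\frac54s$ and $q\ge3$, the two estimates give
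\[
E\le s\Bigl(c-p+\frac54\Bigl(2-\frac3p\Bigr)\Bigr)\binom pq=\frac sq\Bigl(p\bigl(c-p+\tfrac52\bigr)-\tfrac{15}4\Bigr)\binom{p-1}{q-1}.
\]
As $q\ge3$, we have $\binom{p-1}{q-1}\le\frac{(p-1)(p-2)}{c(c-1)}\binom c{q-1}$. So it suffices to prove
\begin{equation}\label{eq:cubic}
6(p-2)\Bigl(p\bigl(c-p+\tfrac52\bigr)-\tfrac{15}4\Bigr)<c(c-1)(c+5).
\end{equation}
Using $p(p-2)<(p-1)^2$, $p\ge4$, and the AM--GM inequality, the left side is less than
\[
6(p-1)^2\bigl(c-p+\tfrac52\bigr)-45\le\tfrac89\bigl(c+\tfrac32\bigr)^3-45.
\]
The right side of \eqref{eq:cubic} minus this last quantity equals $\frac19(c-6)(c^2+6c-63)$. Both factors are negative for $0\le c\le5$, and both are nonnegative for $c\ge6$. This proves \eqref{eq:cubic}.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For a minimal counterexample, Lemmas~\ref{lem:lower}, \ref{lem:upper}, and~\ref{lem:E} give
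\[
\frac{s(p-1)c^*}{6q}\binom c{q-1}\le sRz_r\le E<\frac{s(p-1)c^*}{6q}\binom c{q-1}.
\]
So there is no counterexample.
\end{proof}

To pass between clique sizes, we place the hypergraphs $\cE_s(m,r)$ on a common vertex set. Take a sequence of disjoint blocks of $r+1$ vertices. List the $s$-subsets of the first block in colex order, then those of the second block, and so on. Then $\cE_s(m,r)$ consists of the first $m$ sets in this list. Thus $g_{s,t}(m,r)$ is nondecreasing in $m$, and by the last part of Theorem~\ref{thm:KK},
\begin{equation}\label{eq:nested}
\K_t(\cE_s(m,r))=\cE_t(g_{s,t}(m,r),r).
\end{equation}

\begin{main}
Let $2\le s<t\le r+1$, and let $m=a\binom{r+1}s+b$ with $0\le b<\binom{r+1}s$. Every $H\in\cH_s(m,r)$ satisfies
\[
k_t(H)\le k_t\bigl(aK^{(s)}_{r+1}\cup\cC_s(b)\bigr).
\]
Equality holds if and only if $H=aK^{(s)}_{r+1}\cup H'$ with $k_t(H')=k_t(\cC_s(b))$.
\end{main}

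\begin{proof}
Every copy of $K^{(s)}_{r+1}$ in $H$ is a component, and removing it lowers both sides by $\binom{r+1}t$. For $a=0$ the statement is Theorem~\ref{thm:KK}. So it suffices to prove the following:
\begin{quote}
$(*)$ if $m\ge\binom{r+1}s$ and $H\in\cH_s(m,r)$ contains no $K^{(s)}_{r+1}$, then $k_t(H)<g_{s,t}(m,r)$.
\end{quote}
We induct on $t-s$. For $t=s+1$, statement $(*)$ follows from Theorem~\ref{thm:CC} if $s=2$, and it is Theorem~\ref{thm:free} if $s\ge3$.

Now let $t>s+1$, and put $H^+=\K_{t-1}(H)$ and $m^+=|H^+|$. Then $H^+\in\cH_{t-1}(m^+,r)$, it contains no $K^{(t-1)}_{r+1}$, and $k_t(H^+)=k_t(H)$. By induction $m^+\le g_{s,t-1}(m,r)$. If $m^+\ge\binom{r+1}{t-1}$, then the case of consecutive sizes and \eqref{eq:nested} give
\[
k_t(H)<g_{t-1,t}(m^+,r)\le g_{t-1,t}\bigl(g_{s,t-1}(m,r),r\bigr)=g_{s,t}(m,r).
\]
Otherwise Theorem~\ref{thm:KK} gives $k_t(H)\le\kappa_{t-1}(m^+)<\binom{r+1}t\le g_{s,t}(m,r)$.
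\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Apply the Main Theorem to $\K_s(G)$, whose $t$-cliques are those of $G$. For the second statement, $g_{s,t}$ is nondecreasing, and $g_{s,t}(k_s(F),r)=k_t(F)$ by \eqref{eq:nested}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
In such a complex the faces of cardinality $s$ form a member of $\cH_s(m_s,r)$, and each face of cardinality $s+1$ is one of its cliques. So the inequalities are necessary. If they hold, then \eqref{eq:nested} gives $\cE_{s+1}(m_{s+1},r)\subseteq\K_{s+1}(\cE_s(m_s,r))$ for each $s$. The edges of the hypergraphs $\cE_s(m_s,r)$, together with their vertices and the empty set, then form the required complex.
\end{proof}

\section{Open Problems}

Does the Main Theorem remain true for $s\ge3$ under the weaker hypothesis of Theorem~\ref{thm:linear}, that each vertex lies in at most $\binom r{s-1}$ edges? A proof would need a substitute for Lemma~\ref{lem:vertices}, because the analogue of Theorem~\ref{thm:Chase} fails under that hypothesis. To see this, take two disjoint copies of $K_n$, join each pair between them independently with probability $1/2$, and let $H$ be the $3$-graph of triangles. With high probability every vertex lies in $(\frac78+o(1))n^2$ edges of $H$, so we may take $r=(\sqrt7/2+o(1))n$. Also with high probability $k_4(H)=(\frac{27}8+o(1))n^4/24$. But $\binom{r+1}4+\binom{2n-r-1}4<3.28\,n^4/24$ for large $n$.

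For graphs, the bound in Corollary~\ref{cor:graphs} is attained whenever the prescribed number of $K_s$'s is that of some $aK_{r+1}\cup\cC_2(b)$. We do not determine the exact maximum at the other values. There the extremal hypergraph need not come from a graph, a difficulty that is already present without a degree bound; see Frohmader \cite{Fr}.

\end{document}
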